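\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[A short proof of the SLLN for branching diffusions]
{A short proof of the Strong Law of Large Numbers for branching diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a dyadic branching diffusion on $D\subseteq\mathbb{R}^d$ with motion
generator $L$ and branching rate $\beta$. Suppose that the generalized principal
eigenvalue $\lambda_c$ of $L+\beta$ is positive and that $L+\beta-\lambda_c$ is
product-critical. Engl\"ander, Harris and Kyprianou showed that
$e^{-\lambda_c t}X_t$ converges almost surely, under two moment conditions and two
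conditions relating the spread of the population to the mixing of an associated
diffusion. We give a short proof which needs just one of the moment conditions and
nothing about spread or speed of mixing. It rests on a Laplace transform bound, read
off from the nonlinear equation of the process, and on Kac's recurrence argument.
There is no spine decomposition, no $L^p$ inequality and no separate limit theorem
along lattice times.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Model}
On a domain $D\subseteq\mathbb{R}^d$ consider the operator
\[
L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla ,
\]
with $a_{ij},b_i\in C^{1,\eta}(D)$ for some $\eta\in(0,1]$ and with $a(x)$ symmetric
and positive definite at each point. Let $0\le\beta\in C^\eta(D)$,
$\beta\not\equiv0$. In the \emph{$(L,\beta;D)$-branching diffusion}, particles move
as independent $L$-diffusions, are removed on leaving $D$, and split in two at rate
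$\beta$. We write $X_t$ for the sum of the unit masses at the particles alive at time
$t$, and $\{\mathcal F_t\}$ for the filtration of the particle system. The law and
expectation for a single ancestor at $x$ are $P_x$ and $E_x$. The rate $\beta$ may be
unbounded, and $X_t$ may have infinitely many atoms. The bracket
$\langle f,\mu\rangle$ stands for $\int_D f\,\dd\mu$, and $\langle f,g\rangle$ for
$\int_D fg\,\dd x$. The phrase `almost every $x$' refers to Lebesgue measure.

The growth rate of $X$ on compact sets is the generalized principal eigenvalue
\[
\lambda_c=\inf\{\lambda\in\mathbb R:\ (L+\beta-\lambda)u=0
\text{ has a positive solution in }D\}.
\]
The following is in force throughout.

\begin{assumption}\label{ass}
We have $0<\lambda_c<\infty$, and $L+\beta-\lambda_c$ is \emph{product-critical}.
That is, it has no Green's function, and the positive harmonic functions $\phi$ of
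this operator and $\tphi$ of its adjoint, which are then unique up to constants,
satisfy $\langle\phi,\tphi\rangle<\infty$. The constants are chosen to make
$\pi(\dd x):=\phi(x)\tphi(x)\,\dd x$ a probability measure.
\end{assumption}

From now on we write $\lambda$ for $\lambda_c$. The process
$W_t:=e^{-\lambda t}\langle\phi,X_t\rangle$ is a nonnegative martingale, and its
almost sure limit is denoted by $W_\infty$.

\subsection{Motivation}\label{motivation}
Under Assumption \ref{ass} the mean of $e^{-\lambda t}X_t$ converges to
$\phi(x)\tphi(y)\,\dd y$. The Strong Law of Large Numbers (SLLN) says that the random
measure itself converges, to $W_\infty\tphi(y)\,\dd y$. Engl\"ander, Harris and
Kyprianou \cite[Theorem 6]{EHK} proved this, almost surely and in the vague topology,
under the following further hypotheses.
\begin{itemize}
\item[(a)] $\langle\beta\phi^p,\tphi\rangle<\infty$ for some $p\in(1,2]$, or for some
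$p>1$ if $\beta$ is bounded.
\item[(b)] $\langle\phi^p,\tphi\rangle<\infty$ for the same $p$.
\item[(c)] (Mixing.) Along an exhaustion $D_t\uparrow D$ by relatively compact
domains, the transition density of the $\phi$-transformed diffusion at a suitable
time $\zeta(t)$ is asymptotic to $\phi\tphi$, uniformly over starting points in $D_t$
and end points in a given compact set.
\item[(d)] (Spread.) Along lattice times $X_t$ is eventually supported in $D_{a_t}$,
for a function $a_t$ with $\zeta(a_t)=\mathcal O(t)$.
\end{itemize}
From (a) and (b) alone they obtained convergence in probability
\cite[Theorem 7]{EHK}.

The role of (c) and (d) is to make \emph{every} particle alive at time $t$ forget its
position within a further time $\mathcal O(t)$. The proof below starts from the
observation that much less is needed. It is enough that particles carrying
\emph{most of} $W_t$ forget their positions, and they may be given time $t^4$ to do
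so. This much holds automatically.

\subsection{Main result}

\begin{theorem}[SLLN]\label{SLLN}
Suppose that $\langle\beta\phi^p,\tphi\rangle<\infty$ for some $p\in(1,2]$. Then for
every $x\in D$ we have $E_x(W_\infty)=\phi(x)$ and, $P_x$-almost surely,
\begin{equation}\label{law}
\lim_{t\uparrow\infty}e^{-\lambda t}\langle g,X_t\rangle
=\langle g,\tphi\rangle\,W_\infty
\end{equation}
for all continuous $g$ such that $g/\phi$ is bounded. In particular, \eqref{law}
holds for all $g\in C_c^+(D)$.
\end{theorem}

\begin{remark}[Relation to the original statement]
Theorem \ref{SLLN} contains both the strong and the weak law of \cite{EHK}. This
includes their case of bounded $\beta$ and $p>2$. There $\phi^2\le\phi+\phi^p$ and
(b) give $\langle\beta\phi^2,\tphi\rangle<\infty$, so the theorem applies with $p=2$.
In the preprint version of \cite{EHK} the mean of $W_\infty$ is printed as $1$. Since
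$W_0=\phi(x)$, this is to be read as the mean of
$W_\infty/\phi(x)$.\hfill$\diamond$
\end{remark}

\subsection{Outline}
Section \ref{comparison} compares the theorem and its proof with earlier work, and
Section \ref{examples} has two examples. Section \ref{proofs} contains the whole
proof and does not depend on Sections \ref{comparison} and \ref{examples}.

\section{Comparison with earlier results}\label{comparison}

Asmussen and Hering \cite{AH} proved a strong law on general type spaces when the
normalized mean semigroup converges uniformly in the starting point. Hypotheses (c)
and (d) replace this uniformity in \cite{EHK}, and Eckhoff, Kyprianou and Winkel
\cite{EKW} carry the law from branching diffusions to superdiffusions. Other
replacements have been found. Chen and Shiozawa \cite{CS} and Chen, Ren and Yang
\cite{CRY} use symmetry and a spectral gap. Jonckheere and Saglietti \cite{JS} obtain
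almost sure convergence from a geometric Lyapunov function. Bansaye, Berah and Cloez
\cite{BBC} assume convergence in a weighted total variation norm at a rate
$\varepsilon_n$ with $\sum\varepsilon_n/n<\infty$. Their proof has no spine. It
combines a contraction estimate with a family of martingales, each split by
truncation into an $L^1$ and an $L^2$ part, and then passes from discrete to
continuous time.

These papers allow more general motions or offspring laws than we do, but their
almost sure results rest on uniform or quantitative ergodicity. For countably many
types in discrete time there are results without it. Moy \cite{Moy} works under a
second moment condition. Andr\'e and Duchamps \cite{AD} prove $L^1$ convergence under
a sharp $L\log L$ condition, and almost sure convergence under an additional variance
or entropy condition. We do not know of an earlier proof of Theorem \ref{SLLN} for
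diffusions.

Let us now compare methods. The proof in \cite{EHK} constructs the process under a
size-biased measure and bounds $W$ in $L^p$ through the spine decomposition. It then
controls fluctuations by an $L^p$ inequality for independent sums, and uses (c) and
(d) to reach the law along lattice times. A second $L^p$ and Borel--Cantelli argument
gives continuous time. Here the change of measure, the spine decomposition and the
$L^p$ bound are replaced by the few lines of Lemma \ref{laplace}. Only lower
deviations need to be excluded, so independence is used simply by multiplying Laplace
transforms. The resulting bound applies to any nonnegative variable dominated by
$W_t$, including an infimum over a time interval, so continuous time is reached in
one pass. Finally, Lemma \ref{kac} takes the place of (c) and (d).

Several ideas are borrowed. Conditioning on an earlier population, bounding the
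process from below over short intervals, and obtaining the upper bound from the lower
bound for the complementary test function all come from \cite{AH} and \cite{EHK}.
Comparing a Laplace transform with its linearization is the classical analytic route
to the nondegeneracy of $W_\infty$; see \cite[Chapter I]{AN}. The tail estimate is
Chernoff's, and the disjoint events in Lemma \ref{kac} are those of Kac's recurrence
theorem \cite{Kac}. What we add is their combination, and in particular the use of
Kac's argument on the time scales $t$ and $t^4$ in place of a mixing hypothesis.

\section{Examples}\label{examples}

Once $\phi$ and $\tphi$ are known, Theorem \ref{SLLN} leaves a single integral to be
checked.

\begin{example}[Ergodic motion with constant breeding rate]
Let the $L$-diffusion be positive recurrent and let $\beta>0$ be constant. Then
$\lambda=\beta$, $\phi\equiv1$ and $\tphi$ is the invariant density. Hence
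\eqref{law} holds for all bounded continuous $g$, however slowly the motion mixes.
One instance is
$L=\frac12\frac{\dd^2}{\dd x^2}-\frac{x}{1+x^2}\frac{\dd}{\dd x}$ on $\mathbb R$,
where $\tphi$ is the Cauchy density.\hfill$\diamond$
\end{example}

\begin{example}[Ornstein--Uhlenbeck motion with quadratic breeding rate]
This model is taken from \cite{EHK}. On $\mathbb R^d$ let
$L=\frac12\Delta-\mu x\cdot\nabla$ and $\beta(x)=\beta_0+\beta_1|x|^2$, where
$\beta_0,\beta_1>0$ and $\mu>\sqrt{2\beta_1}$. With
$\gamma^\pm=\frac12\big(\mu\pm\sqrt{\mu^2-2\beta_1}\big)$ one has
$\lambda=\beta_0+d\gamma^-$, $\phi\propto e^{\gamma^-|x|^2}$ and
$\tphi\propto e^{-\gamma^+|x|^2}$. The theorem applies with any $p\in(1,2]$ below
$\gamma^+/\gamma^-$. No estimate of the support or of the transition density is
required.\hfill$\diamond$
\end{example}

\section{Proofs}\label{proofs}

\subsection{A Laplace transform approach}
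We begin by recalling the linear and the nonlinear equation of the process.

\textbf{The linear semigroup.} Let $\{S_t\}$ be the Feynman--Kac semigroup of
$L+\beta$ on $D$, so that $S_tg(x)=E_x\langle g,X_t\rangle$ for Borel $g\ge0$. Put
\[
T_tf:=e^{-\lambda t}\phi^{-1}S_t(\phi f),\qquad
W_t(f):=e^{-\lambda t}\langle\phi f,X_t\rangle .
\]
Thus $W_t=W_t(1)$ and $E_xW_t(f)=\phi(x)T_tf(x)$. Product-criticality enters only
through the following textbook fact \cite[Sections 4.8 and 4.9]{P}. The semigroup
$\{T_t\}$ is that of a conservative diffusion, which has transition densities and the
invariant law $\pi$, and
\begin{equation}\label{erg}
\lim_{t\uparrow\infty}T_tf(x)=\langle f,\pi\rangle
\quad\text{for every $x\in D$ and every bounded Borel $f$.}
\end{equation}
In terms of $S_t$, conservativeness and invariance read
\begin{equation}\label{inv}
S_t\phi=e^{\lambda t}\phi,\qquad
\langle S_tg,\tphi\rangle=e^{\lambda t}\langle g,\tphi\rangle\quad(g\ge0).
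\end{equation}
For continuous $f:D\to[0,1]$ the paths of $W_t(f)$ are right-continuous, so the
infima over time taken below are measurable.\footnote{This is clear when the
population stays finite. In general, the contribution of the first $k$ generations to
$W_t$ is a right-continuous supermartingale, and it increases to $W_t$. An increasing
limit of nonnegative right-continuous supermartingales is almost surely
right-continuous \cite[VI.18]{DM}. By the same approximation $W_t(f)$ and $W_t(1-f)$
are lower semicontinuous from the right. Their sum $W_t$ is finite and
right-continuous, so both are right-continuous.}

\textbf{The nonlinear equation.} For Borel $g\ge0$, the function
$u_t(x):=1-E_xe^{-\langle g,X_t\rangle}$ satisfies
\begin{equation}\label{kpp}
u_t+\int_0^tS_s\big(\beta u_{t-s}^2\big)\,\dd s=S_t\big(1-e^{-g}\big).
\end{equation}
This is the mild form of the classical equation $\partial_tu=(L+\beta)u-\beta u^2$;
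see \cite{INW,McK}. For bounded $\beta$, conditioning on the first split gives
$u_t=K_t(1-e^{-g})+\int_0^tK_s(2\beta u_{t-s}-\beta u_{t-s}^2)\,\dd s$, where
$\{K_t\}$ is the semigroup of $L-\beta$. Absorbing the linear term $2\beta u$ into
the semigroup gives \eqref{kpp}. For general $\beta$, apply this to the process
killed on leaving a relatively compact subdomain, and let the subdomain increase to
$D$. All three terms of \eqref{kpp} converge monotonically.

\medskip
Now let $\psi(z):=e^{-z}-1+z$. On $[0,\infty)$ this function is increasing and
convex, and $0\le\psi(z)\le z(1\wedge z)$. Define
\[
r:=\int_0^\infty e^{-p\lambda s}S_s(\beta\phi^p)\,\dd s .
\]
By \eqref{inv},
$\langle r,\tphi\rangle=\langle\beta\phi^p,\tphi\rangle/((p-1)\lambda)<\infty$. In
particular $r$ is finite almost everywhere.

\begin{lemma}\label{laplace}
For all $x\in D$, $t\ge0$ and $\theta>0$,
\begin{equation}\label{psi}
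E_x\psi(\theta W_t)\le\theta^pr(x).
\end{equation}
Moreover, $E_xW_\infty\ge\phi(x)$ for almost every $x$.
\end{lemma}

\begin{proof}
Take $g=\theta e^{-\lambda t}\phi$ in \eqref{kpp}. Then $0\le u_{t-s}\le1$ and
$u_{t-s}\le S_{t-s}g=\theta e^{-\lambda s}\phi$, so
$u_{t-s}^2\le(\theta e^{-\lambda s}\phi)^p$. Hence
\[
E_x\psi(\theta W_t)=S_tg(x)-u_t(x)\le S_t(\psi\circ g)(x)+\theta^pr(x).
\]
The first term on the right is at most
$\theta\phi(x)\,T_t(1\wedge\theta e^{-\lambda t}\phi)(x)$. By \eqref{erg} its upper
limit as $t\uparrow\infty$ is at most
$\theta\phi(x)\langle1\wedge\epsilon\phi,\pi\rangle$ for every $\epsilon>0$, and so
is zero. The left side is nondecreasing in $t$ by Jensen's inequality. This proves
\eqref{psi}.

We can rewrite \eqref{psi} as
$1-E_xe^{-\theta W_t}\ge\theta\phi(x)-\theta^pr(x)$. By bounded convergence,
\[
\theta E_xW_\infty\ge1-E_xe^{-\theta W_\infty}\ge\theta\phi(x)-\theta^pr(x).
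\]
Where $r(x)<\infty$, divide by $\theta$ and let $\theta\downarrow0$.
\end{proof}

\subsection{A recurrence argument in place of mixing}
We shall look at time $n\delta$ from the much earlier time $m\delta$, where
$m=\lfloor n^{1/4}\rfloor$. The next lemma concerns the conditional mean
$E_x(W_{n\delta}(h)\,|\,\mathcal F_{m\delta})$.

\begin{lemma}\label{kac}
Let $\delta>0$ and let $h:D\to[0,1]$ be Borel. Put
$M_n:=W_{m\delta}(T_{(n-m)\delta}h)$ with $m=\lfloor n^{1/4}\rfloor$. Then, for
almost every $x$,
\[
\liminf_{n\uparrow\infty}M_n\ge\langle h,\pi\rangle W_\infty\qquad P_x\text{-a.s.}
\]
\end{lemma}

\begin{proof}
Fix $c<\langle h,\pi\rangle$ and an integer $k\ge1$, and let
\[
C:=\{y\in D:\ T_{j\delta}h(y)\ge c\text{ for all integers }j\ge k\}.
\]
Let $\{\xi_j\}$ be the Markov chain with kernel $T_\delta$, with law $Q_y$ when
started at $y$. Put $\rho_N(y):=Q_y(\xi_1,\dots,\xi_N\notin C)$. The Markov property
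at the first positive time in $C$ gives
\begin{equation}\label{hit}
T_{j\delta}h\ge c\,(1-\rho_N)\ge c-\rho_N\qquad\text{for }j\ge N+k.
\end{equation}

Consider the events $A_i:=\{\xi_i\in C;\ \xi_{i+1},\dots,\xi_{i+N}\notin C\}$. Under
the stationary law $Q_\pi$ they all have the same probability. It is at most $1/N$,
because $A_1,\dots,A_N$ are disjoint. If $\xi_0\in C$ and
$\xi_{m+1},\dots,\xi_{m+N}\notin C$, then $A_i$ occurs with $i$ the last visit to $C$
up to time $m$. So, for all $m,N\ge1$,
\[
\int_CE_xW_{m\delta}(\rho_N)\,\tphi(x)\,\dd x
=Q_\pi(\xi_0\in C;\ \xi_{m+1},\dots,\xi_{m+N}\notin C)\le\frac{m+1}{N}.
\]
With $N=m^3$ this is summable in $m$. Hence, for almost every $x\in C$, we have
$W_{m\delta}(\rho_{m^3})\to0$ $P_x$-a.s. For $m=\lfloor n^{1/4}\rfloor$ and $n$ large
we have $n-m\ge m^3+k$, so \eqref{hit} yields, for these $x$,
\[
M_n\ge c\,W_{m\delta}-W_{m\delta}(\rho_{m^3})\longrightarrow c\,W_\infty
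\qquad P_x\text{-a.s.}
\]
By \eqref{erg}, $C$ increases to $D$ as $k\uparrow\infty$. Thus
$\liminf M_n\ge cW_\infty$ $P_x$-a.s.\ for almost every $x\in D$. Finally let
$c\uparrow\langle h,\pi\rangle$ along a sequence.
\end{proof}

\subsection{Proof of Theorem \ref{SLLN}: the lower bound}\label{lowerbound}
Let $f:D\to[0,1]$ be continuous and write
$\underline W(f):=\liminf_{t\uparrow\infty}W_t(f)$. We show that, for almost
every $x$,
\begin{equation}\label{lower}
\underline W(f)\ge\langle f,\pi\rangle W_\infty\qquad P_x\text{-a.s.}
\end{equation}

Fix $\delta>0$ and define
\[
Z_n:=\inf_{n\delta\le t<(n+1)\delta}W_t(f),\qquad
f_\delta(y):=\frac{E_yZ_0}{\phi(y)} .
\]
Then $0\le Z_n\le W_{n\delta}$ and $0\le f_\delta\le f$. The infimum of a sum is at
least the sum of the infima, so for $0\le m\le n$,
\begin{equation}\label{super}
Z_n\ge e^{-\lambda m\delta}\sum_iZ^{(i)}_{n-m}.
\end{equation}
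Here $i$ runs over the particles alive at time $m\delta$, with positions $x_i$, and
$Z^{(i)}$ is defined from the descendants of particle $i$. Given
$\mathcal F_{m\delta}$, the $Z^{(i)}$ are independent and distributed as $Z$ under
$P_{x_i}$.

Taking expectations in \eqref{super} with $m=n=j$ gives
$E_yZ_j\ge\phi(y)T_{j\delta}f_\delta(y)$. Also
$\psi(\theta Z_j)\le\psi(\theta W_{j\delta})$. By Lemma \ref{laplace}, therefore,
\begin{equation}\label{one}
\begin{split}
E_ye^{-\theta Z_j}&=1-\theta E_yZ_j+E_y\psi(\theta Z_j)\\
&\le\exp\big\{-\theta\phi(y)T_{j\delta}f_\delta(y)+\theta^pr(y)\big\}.
\end{split}
\end{equation}
Now take $m=\lfloor n^{1/4}\rfloor$, $j=n-m$ and $\theta=me^{-\lambda m\delta}$, and
multiply \eqref{one} over the positions $y=x_i$. In view of \eqref{super},
\[
E_x\big(e^{-mZ_n}\,\big|\,\mathcal F_{m\delta}\big)\le e^{-m(M_n-R_m)},
\qquad R_m:=m^{p-1}e^{-p\lambda m\delta}\langle r,X_{m\delta}\rangle ,
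\]
where $M_n$ is as in Lemma \ref{kac} with $h=f_\delta$. By the conditional Markov
inequality,
\[
P_x(Z_n\le M_n-R_m-\epsilon)\le e^{-\epsilon m},
\]
which is summable in $n$ for every $\epsilon>0$. Furthermore, by \eqref{inv},
\[
\int_DE_x(R_m)\,\tphi(x)\,\dd x
=m^{p-1}e^{-(p-1)\lambda m\delta}\langle r,\tphi\rangle .
\]
This is summable in $m$, so $R_m\to0$ $P_x$-a.s.\ for almost every $x$. The
Borel--Cantelli lemma and Lemma \ref{kac} now give, for almost every $x$,
\[
\underline W(f)=\liminf_{n\uparrow\infty}Z_n\ge\liminf_{n\uparrow\infty}M_n
\ge\langle f_\delta,\pi\rangle W_\infty\qquad P_x\text{-a.s.}
\]
The initial particle lives for a positive time and moves continuously, so
$Z_0\uparrow\phi(y)f(y)$ $P_y$-a.s.\ as $\delta\downarrow0$. Thus
$f_\delta\uparrow f$, and letting $\delta\downarrow0$ along a sequence proves
\eqref{lower}.

\subsection{Completing the proof of Theorem \ref{SLLN}}
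By \eqref{lower} and Lemma \ref{laplace}, we have
$E_y\underline W(f)\ge\langle f,\pi\rangle\phi(y)$ for all $y$ outside a Lebesgue
null set. Now let $x\in D$ be arbitrary and let $t>0$. Since $S_t$ has a density,
$P_x$-a.s.\ no particle lies in that null set at time $t$. Decomposing over the
particles alive at time $t$ and using Fatou's lemma for the sum, we get
$\underline W(f)\ge e^{-\lambda t}\sum_i\underline W^{(i)}(f)$. Hence
\begin{equation}\label{every}
E_x\big(\underline W(f)\,\big|\,\mathcal F_t\big)\ge\langle f,\pi\rangle W_t .
\end{equation}
For $f=1$, taking expectations gives $E_xW_\infty\ge\phi(x)$. The opposite inequality
is Fatou's lemma, so $E_xW_\infty=\phi(x)$.

Next let $t\uparrow\infty$ through the integers in \eqref{every}. The variable
$\underline W(f)\le W_\infty$ is integrable, so L\'evy's upward theorem shows that
\eqref{lower} holds for our arbitrary $x$. Applying it to $1-f$ gives
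\[
\limsup_{t\uparrow\infty}W_t(f)=W_\infty-\underline W(1-f)
\le\langle f,\pi\rangle W_\infty\qquad P_x\text{-a.s.}
\]
Thus $W_t(f)\to\langle f,\pi\rangle W_\infty$ $P_x$-a.s. By linearity this holds for
each bounded continuous $f$, and $f=g/\phi$ gives \eqref{law}.

To obtain one null set for all $g$, use $f=1$ and a countable uniformly dense subset
of $C_c(D)$. Almost surely, the finite measures $e^{-\lambda t}\phi X_t$ then
converge vaguely to $W_\infty\pi$ and their total masses converge to $W_\infty$.
Therefore they converge weakly.\hfill$\square$

\begin{remark}[A logarithmic moment is enough]
Theorem \ref{SLLN} remains true under the weaker hypothesis
$\langle\beta\phi\log(1+\phi),\tphi\rangle<\infty$. Two changes are needed.

In Lemma \ref{laplace}, use
$u_{t-s}^2\le\theta e^{-\lambda s}\phi\,(1\wedge\theta e^{-\lambda s/2}\phi)$. This
replaces $\theta^pr$ by $\theta\phi\kappa_\theta$, where
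\[
\kappa_\theta:=\int_0^\infty
T_s\big(\beta\,(1\wedge\theta e^{-\lambda s/2}\phi)\big)\,\dd s .
\]
From $1\wedge z\le2z/(1+z)$ we get
$\langle\kappa_\theta,\pi\rangle\le
(4/\lambda)\langle\beta\log(1+\theta\phi),\pi\rangle$, which is finite and tends to
$0$ as $\theta\downarrow0$. So $\kappa_\theta\downarrow0$ almost everywhere, and the
second claim of the lemma follows as before.

In Section \ref{lowerbound}, take $\theta=\theta_m:=e^{-\lambda m\delta/2}$ and
$R_m:=W_{m\delta}(\kappa_{\theta_m})$. The same computation gives
$P_x(Z_n\le M_n-R_m-\epsilon)\le e^{-\epsilon/\theta_m}$, which is summable in $n$.
Since $T_\delta\kappa_{\theta_{m+1}}\le\kappa_{\theta_m}$, the sequence $R_m$ is a
nonnegative $P_x$-supermartingale whenever $\kappa_1(x)<\infty$. Also
$\int_DE_x(R_m)\tphi(x)\,\dd x=\langle\kappa_{\theta_m},\pi\rangle\to0$. By Fatou's
lemma, the limit of $R_m$ is zero $P_x$-a.s.\ for almost every $x$. The rest of the
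proof is unchanged.\hfill$\diamond$
\end{remark}

\end{document}
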